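\documentclass[pra,preprint,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Ex}{\mathbb{E}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quantum hypothesis testing and the exact prefactor in Stein's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor tending to one, the smallest type II error probability in testing many copies of two quantum states at a fixed type I error $\eps$. It was previously known up to constant factors. The result holds for every noncommuting pair of finite dimensional states with finite relative entropy. The prefactor is Strassen's classical one, evaluated on the Nussbaum--Szko{\l}a distributions, times a quantum factor $e^{-\Theta'(\eps)}$. Here $\Theta$ is an entropic function of a truncated thermal state of finitely many oscillators. Lattice pairs carry a further explicit oscillating factor. For every noncommuting pair the quantum factor is below one for some $\eps$ and above one for others. For a pure null hypothesis it equals $1/[e(1-\eps)]$. The proof rests on an Edgeworth expansion of the Helstrom error probability that is uniform in the priors.
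\end{abstract}

\maketitle

\section{Introduction}

Binary quantum hypothesis testing asks which of two known density operators, $\rho_0$ (the {\em null hypothesis}) or $\rho_1$ (the {\em alternative}), describes a system. Helstrom~\cite{Helstrom} and Holevo~\cite{Holevo} found the optimal measurement. The review by Tej, Ahmed, Usha Devi and Rajagopal~\cite{source} collects their formulas, together with fidelity and Chernoff bounds on the error when $M$ copies are available. These bounds identify at best an exponential rate. Our aim is the error probability itself. The two states act on a finite dimensional space, and logarithms are natural.

A collective measurement $\{E_0,E_1=I-E_0\}$ has type I error $\Tr(\rho_0^{\otimes M}E_1)$ and type II error $\Tr(\rho_1^{\otimes M}E_0)$. With priors $\Pi_0,\Pi_1$ the least average error is
\begin{equation}
P_e^{(M)}=\tfrac12\left(1-\|\Pi_1\rho_1^{\otimes M}-\Pi_0\rho_0^{\otimes M}\|_1\right).
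\end{equation}
If instead a type I error $\eps\in(0,1)$ is tolerated, the least type II error is
\begin{equation}
\beta_M(\eps)=\min\left\{\Tr(\rho_1^{\otimes M}E_0):\ \Tr(\rho_0^{\otimes M}E_1)\le\eps\right\}.
\end{equation}

For fixed priors, the exponent of $P_e^{(M)}$ is due to Audenaert {\em et al.}~\cite{qcb} and to Nussbaum and Szko{\l}a~\cite{NS}. Cheng and Liu~\cite{CL} determined $P_e^{(M)}$ within constant factors. Nuradha {\em et al.}~\cite{Nuradha} then found the exact prefactor for generic noncommuting pairs.

Less is known about $\beta_M(\eps)$. Let $\Phi$ be the standard normal distribution function and put $z=\Phi^{-1}(\eps)$. For two classical distributions whose log-likelihood ratio is nonlattice, with mean $D$, variance $V$ and third central moment $\mu_3$, the expansion going back to Strassen~\cite{Strassen} reads $-\log\beta_M(\eps)=\mathcal S_M(\eps)+o(1)$, where
\begin{equation}
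\label{strassen}
\mathcal S_M(\eps)=MD+\sqrt{MV}\,z+\frac12\log(2\pi MV)+\frac{z^2}{2}+\frac{\mu_3(z^2-1)}{6V}.
\end{equation}
For quantum states, the first term is the Stein lemma of Hiai and Petz~\cite{HP} and Ogawa and Nagaoka~\cite{ON}. The second was obtained by Tomamichel and Hayashi~\cite{TH} and by Li~\cite{Li}. The sharpest result so far combines the converse of Cheng and Liu~\cite{CL} with a measurement constructed by Grootveld and Wilde~\cite{GW}:
\begin{equation}
\label{known}
-\log\beta_M(\eps)=MD+\sqrt{MV}\,z+\tfrac12\log M+O(1).
\end{equation}
It leaves open whether the remainder converges, and to what.

In this paper we identify the remainder. For every noncommuting pair with ${\rm supp}\,\rho_0\subseteq{\rm supp}\,\rho_1$ and every $\eps\in(0,1)$, we prove
\begin{equation}
\label{main}
-\log\beta_M(\eps)=\mathcal S_M(\eps)+\Theta'(\eps)+\delta_M+o(1).
\end{equation}
The moments in $\mathcal S_M$ are those of the Nussbaum--Szko{\l}a log-likelihood ratio. The function $\Theta$ is defined in (\ref{Theta}). The term $\delta_M$ vanishes in the nonlattice case and is otherwise the bounded oscillation (\ref{delta}). The excluded pairs raise no new question: commuting states are classical, and without the support condition $\beta_M(\eps)=0$ for large $M$.

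Section~\ref{sec:model} introduces the quantities in (\ref{main}). In Sec.~\ref{sec:helstrom} we expand the Helstrom error to order $M^{-1/2}$. Section~\ref{sec:stein} deduces (\ref{main}) and treats special cases, and Sec.~\ref{sec:summary} is a summary.

\section{Classical and quantum fluctuations of the likelihood ratio}
\label{sec:model}

From now on $\rho_0\rho_1\ne\rho_1\rho_0$ and ${\rm supp}\,\rho_0\subseteq{\rm supp}\,\rho_1$. Restricting the space, we take $\rho_1>0$. Write
\begin{equation}
\rho_0=\sum_i r_i|e_i\rangle\langle e_i|,\qquad \rho_1=\sum_l\sigma_l|f_l\rangle\langle f_l|,\qquad L=\log\rho_0-\log\rho_1,
\end{equation}
with $\log\rho_0=0$ on the kernel of $\rho_0$, and put $L_{ij}=\langle e_i|L|e_j\rangle$. The letter $c$ denotes positive constants that are independent of $M$ and of the threshold $t$ used below.

\subsection{The Nussbaum--Szko{\l}a variable}

Let $\xi$ take the value $\log(r_i/\sigma_l)$ with probability $r_i|\langle e_i|f_l\rangle|^2$~\cite{NS}. It has mean $D=\Tr\rho_0L$, variance $V=\Tr\rho_0L^2-D^2$, third central moment $\mu_3$, and characteristic function
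\begin{equation}
\chi(U)=\Tr\rho_0^{1+iU}\rho_1^{-iU}.
\end{equation}
Noncommutativity gives $V>0$, as (\ref{V}) will show.

The pair is called {\em lattice} if $\xi$ takes values in some set $\xi_0+h\mathbb Z$, and we then choose $h$ maximal. The set $\mathbb U=\{U:|\chi(U)|=1\}$ is $(2\pi/h)\mathbb Z$ for a lattice pair and $\{0\}$ otherwise. In the latter case we put $\xi_0=0$. To a real threshold $t$ we attach the variables
\begin{equation}
y=(t-MD)/\sqrt M,\qquad \theta=t-M\xi_0 .
\end{equation}

Let $\ell(s)=1/(1+e^{-s})$. The even probability density $\ell'$ has Fourier transform $\gamma(U)=\pi U/\sinh\pi U$. Define
\begin{equation}
\label{psi}
\psi(\theta)=\sum_{U\in\mathbb U,\,U>0}\frac{2\pi\sin U\theta}{\sinh\pi U},\qquad
w(\theta)=1+\psi'(\theta)=\sum_{U\in\mathbb U}\gamma(U)e^{iU\theta}.
\end{equation}
For a nonlattice pair, $\psi=0$ and $w=1$, and $\theta$ plays no role. For a lattice pair, Poisson summation gives $w(\theta)=h\sum_m\ell'(\theta+mh)\ge c>0$.

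Let $S_M$ be a sum of $M$ independent copies of $\xi$, let $\phi_V$ be the centred normal density of variance $V$, and set
\begin{equation}
\mathcal G_M(y)=\Phi\Big(\frac{y}{\sqrt V}\Big)-\frac{\mu_3}{6V\sqrt M}\Big(\frac{y^2}{V}-1\Big)\phi_V(y).
\end{equation}
Esseen's theorem~\cite{Esseen} states that, uniformly in $t$,
\begin{equation}
\label{esseen}
\mathbb P(S_M\le t)=\mathcal G_M(y)+\frac{h\,\phi_V(y)}{\sqrt M}\Big(\Big\lfloor\frac\theta h\Big\rfloor-\frac\theta h+\frac12\Big)+o(M^{-1/2}),
\end{equation}
where the middle term is absent in the nonlattice case. The Fourier series of $h$ times the bracket is $\sum_{U\in\mathbb U,U>0}2\sin(U\theta)/U$. Convolving with $\ell'$ therefore gives, again uniformly,
\begin{equation}
\label{N}
\cN_M(t):=\Ex\ell(t-S_M)=\mathcal G_M(y)+\frac{\phi_V(y)\psi(\theta)}{\sqrt M}+o(M^{-1/2}).
\end{equation}
The function $\cN_M$ is the trace harmonic mean used in Refs.~\cite{CL,Nuradha}. Applying (\ref{esseen}) to unit intervals also gives
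\begin{equation}
\label{Nprime}
0\le\cN_M'\le c/\sqrt M,\qquad \sqrt M\,(\cN_M'*\ell')(t)\to0\quad\text{if }M\to\infty\text{ and }|y|\to\infty .
\end{equation}

\subsection{Thermal oscillators}

The quantum correction is expressed through the Gaussian system familiar from quantum central limit theorems and local asymptotic normality~\cite{GVV,KG}. Take one oscillator $\hat a_{ij}$ for each pair $(i,j)$ with $r_i>r_j$ and $L_{ij}\ne0$. There is at least one, because the states do not commute. Put
\begin{equation}
\tau=\bigotimes_{(i,j)}\Big(1-\frac{r_j}{r_i}\Big)\Big(\frac{r_j}{r_i}\Big)^{\hat a_{ij}^\dagger\hat a_{ij}},\qquad
Q=\sum_{(i,j)}\sqrt{r_i-r_j}\,|L_{ij}|\,(\hat a_{ij}+\hat a_{ij}^\dagger).
\end{equation}
An oscillator with $r_j=0$ is in its vacuum. Note that $\Tr\tau^{1/2}<\infty$. Let $Z$ be a classical centred normal variable of variance $V_0=\sum_{r_i=r_j}r_i|L_{ij}-D\delta_{ij}|^2\ge0$. The observable $X=Z+Q$ is then normal with variance
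\begin{equation}
\label{V}
V_0+\sum_{(i,j)}(r_i+r_j)|L_{ij}|^2=V .
\end{equation}

For real $\alpha_l$, and complex $z_l$ with ${\rm Re}\,z_l>0$ and $\sum_lz_l=1$, Wick's theorem for thermal states~\cite{BR} gives
\begin{equation}
\label{wick}
\Ex\Tr\big[e^{i\alpha_0X}\tau^{z_0}\cdots e^{i\alpha_nX}\tau^{z_n}\big]
=\exp\Big[-\frac V2\sum_l\alpha_l^2-\sum_{l<m}\alpha_l\alpha_m\,\mathcal C(z_l+\dots+z_{m-1})\Big].
\end{equation}
Here $\mathbb E$ averages over $Z$, and
\begin{equation}
\label{cov}
\mathcal C(s)=V_0+\sum_{(i,j)}|L_{ij}|^2\big(r_i^sr_j^{1-s}+r_j^sr_i^{1-s}\big)=\Tr(L\rho_0^sL\rho_0^{1-s})-D^2 .
\end{equation}

Let $\tau_*$ be the largest eigenvalue of $\tau$. If $(i,j)$ labels an oscillator, some $f_l$ overlaps both $e_i$ and $e_j$. For a lattice pair with $r_j>0$ this forces $\log(r_i/r_j)\in h\mathbb Z$. Hence, in the lattice case,
\begin{equation}
\label{taulattice}
\log(\tau/\tau_*)\text{ has spectrum in }h\mathbb Z\text{ on }{\rm supp}\,\tau .
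\end{equation}

\noindent{\bf The truncated thermal state}: Define
\begin{equation}
\label{Omega}
\Omega_x=\tau^{1/2}\,\ind\{Q>x\}\,\tau^{1/2},\qquad
T_x=\frac1{2\pi}\int d\alpha\,e^{-i\alpha x}\,\tau^{1/2}e^{i\alpha Q}\tau^{1/2}.
\end{equation}
By (\ref{wick}),
\begin{equation}
\label{gaussdecay}
\|\tau^{1/4}e^{i\alpha Q}\tau^{1/4}\|_2^2=\exp\Big[-\alpha^2\sum_{(i,j)}|L_{ij}|^2(\sqrt{r_i}-\sqrt{r_j})^2\Big],
\end{equation}
so the integral for $T_x$ converges in trace norm by H\"older's inequality. Fourier inversion shows that $T_x=-d\Omega_x/dx\ge0$ and $\Ex\Tr T_{y-Z}=\phi_V(y)$. The function in (\ref{main}) is
\begin{equation}
\label{Theta}
\Theta(\eps)=\Ex\Tr\big[\Omega_{y-Z}\,(\log\tau-\log\Omega_{y-Z})\big],\qquad y=\sqrt V\,\Phi^{-1}(\eps).
\end{equation}
Both traces are finite, since $\Omega_x\le\tau$ and $\Tr\tau^{1/2}<\infty$.

The proof will first produce the related function
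\begin{equation}
\label{kappa}
\kappa(y)=\int_0^\infty\Delta_y(\lambda)\,d\lambda,\qquad
\Delta_y(\lambda)=\Ex\Tr T_{y-Z}\big[(\lambda+\Omega_{y-Z})^{-1}-(\lambda+\tau)^{-1}\big]\ge0 .
\end{equation}
To connect the two, observe that
\[
\int_x^\infty ds\,\Tr T_s\big[(\lambda+\Omega_s)^{-1}-(\lambda+\tau)^{-1}\big]=\Tr\log(1+\Omega_x/\lambda)-\Tr\Omega_x(\lambda+\tau)^{-1}.
\]
The integral of the right side over $0<\lambda<\Lambda$ is
\[
\Lambda\,\Tr\log(1+\Omega_x/\Lambda)+\Tr\Omega_x\log(1+\Lambda/\Omega_x)-\Tr\Omega_x\log(1+\Lambda/\tau).
\]
As $\Lambda\to\infty$ this tends to $\Tr\Omega_x+\Tr\Omega_x(\log\tau-\log\Omega_x)$. Averaging over $Z$ and using Tonelli's theorem, we obtain
\begin{equation}
\label{kappaTheta}
\int_y^\infty\kappa(y')\,dy'=1-\eps+\Theta(\eps),\qquad y=\sqrt V\,\Phi^{-1}(\eps).
\end{equation}

\section{Multiple copy Helstrom error}
\label{sec:helstrom}

Put $A=\rho_0^{\otimes M}$ and $B_t=e^t\rho_1^{\otimes M}$. For priors with $\Pi_1/\Pi_0=e^t$,
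\begin{equation}
\label{E}
\cE_M(t):=\frac{P_e^{(M)}}{\Pi_0}=\min_{\{E_0,E_1\}}\big[\Tr AE_1+\Tr B_tE_0\big]=1-\Tr(A-B_t)_+ .
\end{equation}
This function is nondecreasing, and $0\le\cE_M(t)\le\min(1,e^t)$.

At fixed $t$, the prefactor of Ref.~\cite{Nuradha} comes from showing that $\cE_M-\cN_M$ is negligible. For $t=MD+O(\sqrt M)$ the difference has the same order as the term we seek, so it must be computed. We write its convolution with $\ell'$ as a series of positive terms, bound the terms, find their limits, and finally undo the convolution.

\subsection{An exact series}

For $\lambda>0$ put $a=A/\lambda$, $b=B_t/\lambda$ and
\begin{equation}
p=\frac a{1+a},\qquad q=\frac b{1+b},\qquad k=q(1-q)=\partial_tq,\qquad R=p^{1/2}q\,p^{1/2}.
\end{equation}
Then $0\le R\le p<1$. Let $H=(\lambda+B_t)^{-1/2}A(\lambda+B_t)^{-1/2}$. The identity $(1+a)^{-1}(1+a+b)(1+b)^{-1}=1-pq$ gives $\det(1+H)=\det(1+a)\det(1-R)$. Hence
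\begin{equation}
\label{deriv}
-\partial_t\log\det(1+H)=\Tr\big[p^{1/2}k\,p^{1/2}(1-R)^{-1}\big].
\end{equation}

Let $n_\lambda(t,u)$ count the eigenvalues of $H$ above $e^u$, so that $\log\det(1+H)=\int du\,\ell(u)\,n_\lambda(t,u)$. By Sylvester's law of inertia, $n_\lambda(t,u)$ also counts the eigenvalues of $A-B_{t+u}$ above $e^u\lambda$. It is therefore nonincreasing in $t$, and
\[
\int_0^\infty n_\lambda(t,u)\,d\lambda=e^{-u}\,[1-\cE_M(t+u)].
\]
By Tonelli's theorem, the integral of (\ref{deriv}) over $\lambda>0$ and $t_1<t<t_2$ equals
\[
\int du\,\ell(-u)\,[\cE_M(t_2+u)-\cE_M(t_1+u)]=\int_{t_1}^{t_2}(\cE_M*\ell')(t)\,dt .
\]
The integral of (\ref{deriv}) over $\lambda$ alone is $\Tr B_t[\log(A+B_t)-\log B_t]$, which is continuous in $t$. We may thus equate the integrands. Expanding $(1-R)^{-1}$ yields
\begin{equation}
\label{Gn}
\cE_M*\ell'=\sum_{n\ge0}G_n,\qquad G_n(t)=\int_0^\infty d\lambda\,\Tr\big[p^{1/2}k\,p^{1/2}R^n\big].
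\end{equation}

{\em Remark}: The equality of $\cE_M*\ell'$ with $\Tr B_t[\log(A+B_t)-\log B_t]$ is an instance of Frenkel's integral formula~\cite{Frenkel}. Related trace representations and short proofs appear in Refs.~\cite{LHC,YG}.

Terms with only one function of $A$ and one of $B_t$ are classical. Expanding in the two eigenbases and integrating over $\log\lambda$ gives
\begin{equation}
\label{classicalterms}
G_0=\cN_M*\ell',\qquad \int_0^\infty d\lambda\,\Tr kp^2=\cN_M'*\ell' .
\end{equation}
Since $R^n\le p$ for $n\ge1$, we arrive at
\begin{equation}
\label{series}
(\cE_M-\cN_M)*\ell'=\sum_{n\ge1}G_n,\qquad 0\le G_n\le\cN_M'*\ell'\le c/\sqrt M .
\end{equation}

\subsection{A summable bound on the terms}

Here we use noncommutativity to build an operator that shifts the spectrum of $B_t$ but hardly disturbs $A$. A spectral shift with small collective variance is also central to the proof of (\ref{known}) in Ref.~\cite{GW}, where it is combined with Schur--Weyl duality.

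Label the eigenvectors of $\rho_1$ so that $\sigma_1>\sigma_2$ and $\langle f_2|\rho_0|f_1\rangle\ne0$. Define
\begin{equation}
J=\frac{1}{M\langle f_2|\rho_0|f_1\rangle}\sum_{m=1}^M\big(|f_1\rangle\langle f_2|\big)_m,\qquad
\Xi=(1-J)^\dagger(1-J)+(1-J)(1-J)^\dagger .
\end{equation}
The operator $1-J$ is an average of single copy operators with zero mean in $\rho_0$. Consequently $\Tr A\Xi\le c/M$.

Let $g=1-q=(1+b)^{-1}$ and $g_+=(1+\sigma_1b/\sigma_2)^{-1}\le g$. From $B_tJ=(\sigma_1/\sigma_2)JB_t$ we get $gJ=Jg_+$, and so
\[
(1-\sigma_2/\sigma_1)\,k\le g-g_+=g(1-J)-(1-J)g_+ .
\]
The Cauchy--Schwarz inequality now gives, for every operator $W$,
\begin{equation}
\label{agmon}
\Tr W^\dagger kW\le c\,\|gW\|_2\,\big(\Tr W^\dagger\Xi W\big)^{1/2}.
\end{equation}

We apply this to $W=p^{1/2}P_\eta$, where $P_\eta=\ind\{R\ge1-\eta\}$ and $0<\eta\le1/2$. For the first factor, $p^{1/2}g^2p^{1/2}\le p-R\le1-R$ gives $\|gW\|_2^2\le\eta\,\Tr P_\eta$. As $R\le p$, the rank of $P_\eta$ is at most the number of eigenvalues of $A$ that are at least $\lambda(1-\eta)/\eta$. Thus
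\begin{equation}
\int_0^\infty d\lambda\,\|gW\|_2^2\le\frac{\eta^2}{1-\eta}.
\end{equation}

For the second factor, the function $x\mapsto\eta x/[1-(1-\eta)x]$ is operator monotone on $[0,1]$ and is at least $1/3$ on $[1-\eta,1]$. Applying it to $R\le p$ gives $P_\eta\le3\eta a/(1+\eta a)$. Therefore
\begin{equation}
\int_0^\infty d\lambda\,\Tr W^\dagger\Xi W\le3\int_0^\infty d\lambda\,\Tr\Big[\Xi\,\frac{\eta A^2}{(\lambda+A)(\lambda+\eta A)}\Big]
=\frac{3\eta\log(1/\eta)}{1-\eta}\,\Tr A\Xi .
\end{equation}

Consider the measure $\nu(S)=\sqrt M\int d\lambda\,\Tr[p^{1/2}kp^{1/2}\ind\{R\in S\}]$ on $[0,1]$. Integrating (\ref{agmon}) and applying Cauchy--Schwarz in $\lambda$ gives
\[
\nu([1-\eta,1])\le c\,\eta^{3/2}\sqrt{\log(1/\eta)}\le c\,\eta^{4/3}.
\]
Also $\int x\,d\nu\le c$ by (\ref{series}). Split $\sqrt M\,G_n=\int x^nd\nu$ at $x=1/2$ and use $x^n\le e^{-n(1-x)}$ on the upper part. For $n\ge1$ the result is
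\begin{equation}
\label{dominated}
\sqrt M\,G_n(t)\le c\,2^{-n}+c\int_0^\infty ne^{-n\eta}\eta^{4/3}d\eta\le c\,n^{-4/3},
\end{equation}
uniformly in $M$, $t$ and $n$.

\subsection{The limit of each term}

Let $M\to\infty$ along any subsequence, with thresholds $t_M$ whose variables satisfy $y_M\to y\in\mathbb R$ and, in the lattice case, $\theta_M\to\theta$ modulo $h$.

Let $\mathcal K_M$ be the space of operator valued functions of $\lambda>0$ with squared norm $\int d\lambda\,\|\cdot\|_2^2$. Operators act on it by left multiplication. Put
\begin{equation}
v_M=M^{1/4}\,p\,k^{1/2},\qquad Y=-M^{-1/2}\log b .
\end{equation}
Then $q=\ell(-\sqrt M\,Y)$ and
\begin{equation}
\label{Gvector}
\sqrt M\,G_n=\langle v_M,\,q(pq)^{n-1}v_M\rangle .
\end{equation}

The limit space $\mathcal K_\infty$ consists of functions of $(\lambda,Z)$ whose values are Hilbert--Schmidt operators on the oscillators, with squared norm $\int d\lambda\,\Ex\|\cdot\|_2^2$. On it we set
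\begin{gather}
p=\frac{\tau}{\lambda+\tau},\qquad Y=X-y,\qquad q=\ind\{Y<0\},\nonumber\\
v_\infty=w\Big(\theta-\log\frac\lambda{\tau_*}\Big)^{1/2}\,\frac{\tau^{1/2}}{\lambda+\tau}\,T_{y-Z}^{1/2}.
\end{gather}
The norm of $v_\infty$ is finite, because $\int d\lambda\,\tau(\lambda+\tau)^{-2}$ is the support projector of $\tau$.

\noindent{\bf Products of exponentials}: A {\em word} is a product $\mathcal W=e^{i\alpha_1Y}p\,e^{i\alpha_2Y}\cdots p\,e^{i\alpha_nY}$ with $n\ge1$ and real $\alpha_l$, possibly zero. We show that
\begin{equation}
\label{words}
\langle v_M,\mathcal Wv_M\rangle\to\langle v_\infty,\mathcal Wv_\infty\rangle .
\end{equation}
In this step constants may depend on the word.

Let $\zeta=1/(n+1)$ and $\hat p(u)=1/[2\sin\pi(\zeta+iu)]$, a bounded integrable function. Mellin inversion gives $x/(1+x)=\int du\,\hat p(u)\,x^{\zeta+iu}$. Hence, for a density operator $\varrho$, for $p=\varrho/(\lambda+\varrho)$ and for bounded operators $O_l$,
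\begin{equation}
\label{mellin}
\int_0^\infty d\lambda\,\lambda^{iU}\,\Tr[O_0p\cdots O_np]
=2\pi\int d^nu\,\prod_{l=0}^n\hat p(u_l)\;\Tr\big[O_0\varrho^{\zeta+iu_0}\cdots O_n\varrho^{\zeta+iu_n}\big].
\end{equation}
Here $d^nu=du_1\cdots du_n$ and $u_0=U-u_1-\dots-u_n$. Equation (\ref{mellin}) is Fourier inversion in $\log\lambda$. Both sides converge absolutely by H\"older's inequality.

Write $k=(2\pi)^{-1}\int ds\,\gamma(s)\,b^{-is}$ and $\alpha=\alpha_1+\dots+\alpha_n$, and apply (\ref{mellin}) with $\varrho=A$. The trace factorizes over the copies, giving
\begin{equation}
\label{fourier}
\langle v_M,\mathcal Wv_M\rangle=\sqrt M\int dU\,\gamma\Big(U-\frac{\alpha}{\sqrt M}\Big)e^{-iUt_M}\int d^nu\,\prod_{l=0}^n\hat p(u_l)\;\widetilde\chi(M^{-1/2})^M,
\end{equation}
where
\[
\widetilde\chi(s)=\Tr\big[\rho_1^{-i(U-s\alpha)}\rho_0^{\zeta+iu_0}\,\rho_1^{-is\alpha_1}\rho_0^{\zeta+iu_1}\cdots\rho_1^{-is\alpha_n}\rho_0^{\zeta+iu_n}\big].
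\]

We first localize the integral over $U$. By H\"older's inequality, $f(s)=1-|\widetilde\chi(s)|^2$ satisfies $f\ge0$ and $|f''|\le c$ on $\mathbb R$, uniformly in $U$ and $u$. These two facts imply $f'^2\le2cf$, and then Taylor's theorem gives $f(0)\le2f(s)+cs^2$. Since $\widetilde\chi(0)=\chi(U)$,
\begin{equation}
\label{envelope}
|\widetilde\chi(M^{-1/2})|^M\le c\,\exp\big[-M(1-|\chi(U)|^2)/4\big].
\end{equation}

If $d\ne0$ is a difference of two values of $\xi$, then $1-|\chi(U)|^2\ge c(1-\cos Ud)$. So the integral of (\ref{envelope}) over any unit interval is at most $c/\sqrt M$. As $\gamma$ decays exponentially, the part of (\ref{fourier}) with $|U|>\Lambda$ tends to zero as $\Lambda\to\infty$, uniformly in $M$. Within $|U|\le\Lambda$, only neighbourhoods of the points $U_0\in\mathbb U$ contribute. There we substitute $U=U_0+(\alpha_0+\alpha)/\sqrt M$. The bound (\ref{envelope}) becomes a Gaussian in $\alpha_0$, so dominated convergence applies.

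It remains to find the limit of the integrand. For $U_0\in\mathbb U$ we have $\rho_1^{-iU_0}\rho_0^{\zeta+iU_0}=e^{iU_0\xi_0}\rho_0^\zeta$. With $K(s)=\rho_1^{-is}e^{is\log\rho_0}$, it follows that
\[
\widetilde\chi(M^{-1/2})=e^{iU_0\xi_0}\,\Tr\big[K(\alpha_0/\sqrt M)\,\rho_0^{z_0}\cdots K(\alpha_n/\sqrt M)\,\rho_0^{z_n}\big],
\]
where $z_l=\zeta+iu_l-i\alpha_l/\sqrt M-iU_0\delta_{l0}$. These exponents sum to one. Now
\[
K(s)=1+isL-\tfrac12s^2L^2+\tfrac12s^2[\log\rho_1,\log\rho_0]+O(s^3),
\]
and the commutator has zero mean in $\rho_0$. Expand the trace to second order and use (\ref{cov}). This shows that
\[
e^{-iMU_0\xi_0-i\sqrt M(\alpha_0+\alpha)D}\;\widetilde\chi(M^{-1/2})^M
\]
converges to (\ref{wick}), with $z_l=\zeta+iu_l-iU_0\delta_{l0}$ and $\sum_lu_l=U_0$. The remaining phase in (\ref{fourier}) converges to $e^{-iU_0\theta-i(\alpha_0+\alpha)y}$, and its second factor turns each $X$ into $Y$.

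By (\ref{taulattice}), $\tau^{z_0}=\tau_*^{-iU_0}\tau^{\zeta+iu_0}$. We can therefore use (\ref{mellin}) backwards with $\varrho=\tau$ and sum over $U_0$ by (\ref{psi}). The limit of (\ref{fourier}) is
\begin{equation}
\int_0^\infty d\lambda\;w\Big(\theta-\log\frac{\lambda}{\tau_*}\Big)\int\frac{d\alpha_0}{2\pi}\,\Ex\Tr\big[e^{i\alpha_0Y}p\,\mathcal W\,p\big].
\end{equation}
By (\ref{Omega}) this equals $\langle v_\infty,\mathcal Wv_\infty\rangle$. To justify exchanging the integrals, note that the trace is bounded by $\|\tau^{1/4}e^{i\alpha_0Q}\tau^{1/4}\|_2\,\|\tau^{3/4}(\lambda+\tau)^{-1}\|_4^2$. The first factor is Gaussian by (\ref{gaussdecay}). The second is at most $c\min(\lambda^{-3/4},\lambda^{-2})$, because $\Tr\tau^{1/2}<\infty$. This proves (\ref{words}).

\noindent{\bf From exponentials to the step function}: Call a family $x_M\in\mathcal K_M$, $M\le\infty$, {\em admissible} if for each $\eta>0$ there is a linear combination $\mathcal P$ of words with
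\[
\limsup_M\|x_M-\mathcal Pv_M\|\le\eta,\qquad\|x_\infty-\mathcal Pv_\infty\|\le\eta .
\]
By (\ref{words}), inner products of admissible families converge. Multiplication by $p$ or by $e^{i\alpha Y}$ preserves admissibility. We claim that multiplication by $q$ does too.

By L\'evy's continuity theorem, the spectral measure of $Y$ in $x_M$ converges weakly to that in $x_\infty$. The latter has no atom, since $Q$ has no eigenvalue. For small $s>0$, the closed set $N=\{u:|u|\le s\text{ or }|u|\ge1/s\}$ therefore has limiting measure below $\eta^2$. Choose a trigonometric polynomial $f$ with $|f|\le2$ that is within $\eta$ of $\ind\{u<0\}$ outside $N$. Outside $N$ we also have $\ell(-\sqrt Mu)\to\ind\{u<0\}$ uniformly. Hence both $\limsup_M\|(q-f(Y))x_M\|$ and $\|(q-f(Y))x_\infty\|$ are at most $\eta(3+\|x_\infty\|)$. The family $f(Y)x_M$ is admissible and $\eta$ is arbitrary, so the claim follows.

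Thus (\ref{Gvector}) converges to $\langle v_\infty,q(pq)^{n-1}v_\infty\rangle$, and by (\ref{dominated}) we may sum over $n$. Since $\Omega_{y-Z}=\tau-\tau^{1/2}q\tau^{1/2}$, the resolvent expansion reads
\[
(\lambda+\Omega_{y-Z})^{-1}-(\lambda+\tau)^{-1}=\sum_{n\ge1}\frac{\tau^{1/2}}{\lambda+\tau}\,q(pq)^{n-1}\,\frac{\tau^{1/2}}{\lambda+\tau}.
\]
Together with (\ref{series}), this yields
\begin{equation}
\label{smoothlimit}
\sqrt M\,\big[(\cE_M-\cN_M)*\ell'\big](t_M)\to\int_0^\infty d\lambda\;w\Big(\theta-\log\frac\lambda{\tau_*}\Big)\Delta_y(\lambda).
\end{equation}
The limit is finite and $w\ge c>0$, so $\kappa(y)<\infty$. If instead $|y_M|\to\infty$, the left side tends to zero by (\ref{Nprime}), (\ref{series}) and (\ref{dominated}).

\subsection{Undoing the convolution}

We first write the limit (\ref{smoothlimit}) as a convolution. For $\lambda=e^s$,
\[
\lambda\Delta_y(\lambda)=\Ex\Tr T_{y-Z}\big[\ell(s-\log\Omega_{y-Z})-\ell(s-\log\tau)\big].
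\]
This function of $s$ is integrable, so its limits at $\pm\infty$ vanish. As $T_x$ is supported in ${\rm supp}\,\tau$, the limit at $-\infty$ is the mean weight of $T_{y-Z}$ on the kernel of $\Omega_{y-Z}$. That weight is therefore zero, and we may define
\begin{equation}
\label{Psi}
\Psi_y(\theta)=\frac1{\phi_V(y)}\,\Ex\Tr\Big[T_{y-Z}\;\psi\Big(\theta-\log\frac{\Omega_{y-Z}}{\tau_*}\Big)\Big].
\end{equation}
It is an average of translates of $\psi$. In (\ref{smoothlimit}) put $w=1+\psi'$, integrate the $\psi'$ term by parts in $s$, and use (\ref{taulattice}). The limit becomes $(F_y*\ell')(\theta)$, where
\begin{equation}
F_y(\theta)=\kappa(y)+\phi_V(y)\,[\Psi_y(\theta)-\psi(\theta)].
\end{equation}
With $F_{\pm\infty}=0$, this also covers $y=\pm\infty$.

Next, (\ref{Nprime}), (\ref{series}) and (\ref{dominated}) show that $\cE_M*\ell'$ grows by at most $c/\sqrt M$ over any unit interval. So does $\cE_M$, because it is nondecreasing and $\ell'\ge c$ on $[-1,1]$. Each of $\cE_M$ and $\cN_M$ is then within $c/\sqrt M$ of its convolution with $\ell'$. Hence
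\[
F^{(M)}(s)=\sqrt M\,(\cE_M-\cN_M)(t_M+s)
\]
is uniformly bounded. Moreover $F^{(M)}(s)+cs$ is nondecreasing for a suitable $c$.

By Helly's theorem, every subsequence of $F^{(M)}$ has a further subsequence converging pointwise to a bounded function $F$. Applying (\ref{smoothlimit}) at the thresholds $t_M+s$ gives $F*\ell'=F_y(\theta+\cdot)*\ell'$. The Fourier transform $\gamma$ has no real zero, so by Wiener's theorem the translates of $\ell'$ span a dense subspace of $L^1(\mathbb R)$. Therefore $F=F_y(\theta+\cdot)$ almost everywhere. Equality holds everywhere, because $F(s)+cs$ is monotone and $F_y$ is continuous. In particular,
\[
\sqrt M\,(\cE_M-\cN_M)(t_M)\to F_y(\theta).
\]

This holds along every subsequence and for every choice of thresholds approaching $(y,\theta)$, and every point can be approached. A diagonal argument shows that $F_y(\theta)$ is jointly continuous for $y\in[-\infty,\infty]$ and $\theta$ modulo $h$. By compactness the convergence is uniform in $t$. The function $\kappa(y)$, being the mean of $F_y$ over $\theta$, is continuous. Adding (\ref{N}) proves the following.

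\noindent{\bf Edgeworth expansion of the Helstrom error}: {\em For every noncommuting pair with ${\rm supp}\,\rho_0\subseteq{\rm supp}\,\rho_1$, uniformly in $t=\log(\Pi_1/\Pi_0)\in\mathbb R$,}
\begin{equation}
\label{edgeworth}
\frac{P_e^{(M)}}{\Pi_0}=\mathcal G_M(y)+\frac{\kappa(y)+\phi_V(y)\Psi_y(\theta)}{\sqrt M}+o(M^{-1/2}).
\end{equation}
{\em In the nonlattice case $\Psi_y=0$.}

\section{Optimal type II error}
\label{sec:stein}

The attainable pairs of errors form a compact convex set, whose supporting lines are given by (\ref{E}). Hence
\begin{equation}
\label{dual}
\beta_M(\eps)=\sup_t\,e^{-t}\,[\cE_M(t)-\eps].
\end{equation}
Fix $\eps$, and put $z=\Phi^{-1}(\eps)$ and $y=\sqrt Vz$. Since $\kappa$ is continuous, (\ref{kappaTheta}) shows that $\Theta$ is continuously differentiable, with
\begin{equation}
\label{Thetaprime}
\Theta'(\eps)=1-\kappa(y)/\phi_V(y).
\end{equation}
Choose the threshold
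\[
t_M=MD+\sqrt{MV}\,z+\frac{\mu_3(z^2-1)}{6V}-\frac{\kappa(y)}{\phi_V(y)},\qquad\theta_M=t_M-M\xi_0 .
\]
By (\ref{edgeworth}), uniformly for bounded $s$,
\begin{equation}
\label{local}
\frac{\sqrt M}{\phi_V(y)}\,e^{-s}\,[\cE_M(t_M+s)-\eps]=e^{-s}\,[s+\Psi_y(\theta_M+s)]+o(1).
\end{equation}

Let $\psi_*=\max|\psi|$, so that $|\Psi_y|\le\psi_*$. The main term on the right is at least $e^{-1-\psi_*}$ at $s=1+\psi_*$. It is below half that value for $|s|\ge\Lambda$, with $\Lambda$ large and independent of $M$. By (\ref{E}), the left side is a concave function of $e^{-s}$. For large $M$ its supremum is therefore attained in $[-\Lambda,\Lambda]$, and (\ref{dual}) gives
\[
\beta_M(\eps)=\frac{\phi_V(y)}{\sqrt M}\,e^{-t_M-1-\delta_M}\,[1+o(1)],
\]
where
\begin{equation}
\label{delta}
\delta_M=-\log\max_s\,e^{1-s}\,[s+\Psi_y(\theta_M+s)].
\end{equation}
Since $\max_se^{1-s}(s+u)=e^u$, we have $|\delta_M|\le\psi_*$. Substituting $t_M$ and using (\ref{Thetaprime}) proves (\ref{main}).

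\noindent{\bf Exact prefactor in Stein's lemma}: {\em For every noncommuting pair with ${\rm supp}\,\rho_0\subseteq{\rm supp}\,\rho_1$ and every $\eps\in(0,1)$,}
\begin{equation}
\label{final}
\beta_M(\eps)=\frac{1+o(1)}{\sqrt{2\pi MV}}\,\exp\Big[-MD-\sqrt{MV}z-\frac{z^2}2-\frac{\mu_3(z^2-1)}{6V}-\Theta'(\eps)-\delta_M\Big].
\end{equation}
{\em For a nonlattice pair $\delta_M=0$. For a lattice pair $|\delta_M|\le\sum_{m\ge1}2\pi/\sinh(2\pi^2m/h)$.}

\subsection{The quantum correction}

The function $\Theta$ satisfies
\begin{equation}
\label{Thetabounds}
0<\Theta(\eps)\le-(1-\eps)\log(1-\eps).
\end{equation}
For the upper bound, positivity of relative entropy gives $\Tr\Omega_x(\log\tau-\log\Omega_x)\le-\Tr\Omega_x\log\Tr\Omega_x$. Now average over $Z$, using Jensen's inequality and $\Ex\Tr\Omega_{y-Z}=1-\eps$.

For the lower bound, write
\[
\Tr\Omega_x(\log\tau-\log\Omega_x)=\int_0^\infty d\lambda\,\Tr\Omega_x\big[(\lambda+\Omega_x)^{-1}-(\lambda+\tau)^{-1}\big].
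\]
The bracket is a positive operator, equal to $(\lambda+\tau)^{-1}(\tau-\Omega_x)(\lambda+\Omega_x)^{-1}$. If the integral vanished, then $(\tau-\Omega_x)\Omega_x=0$. Taking the trace would give $\|\ind\{Q\le x\}\,\tau\,\ind\{Q>x\}\|_2=0$, so $\tau$ would commute with $\ind\{Q>x\}$. The vacuum, being the nondegenerate top eigenvector of $\tau$, would then be an eigenvector of $\ind\{Q>x\}$. This is impossible, because $Q$ is normal with positive variance in the vacuum.

We note some consequences and special cases.
\begin{itemize}
\item By (\ref{Thetabounds}), $\Theta$ is positive on $(0,1)$ and tends to zero at both ends. So $\Theta'$ takes both signs. For {\em every} noncommuting nonlattice pair, the classical formula (\ref{strassen}) thus overestimates $\beta_M$ at some tolerances and underestimates it at others. By (\ref{Thetaprime}), the overestimate is asymptotically at most a factor $e$.

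\item If $\rho_0$ is pure, then $V_0=0$, $\tau$ is the vacuum, and $\Omega_y=(1-\eps)\tau$. The upper bound in (\ref{Thetabounds}) is attained, and
\begin{equation}
\label{pure}
\Theta'(\eps)=1+\log(1-\eps),\qquad\Psi_y(\theta)=\psi\big(\theta-\log(1-\eps)\big).
\end{equation}
This case allows an independent check. When $\cE_M(t)<1$, the only positive eigenvalue of $A-B_t$ is $1-\cE_M(t)$. The eigenvalue equation reads $\cE_M(t)=\cN_M\big(t-\log[1-\cE_M(t)]\big)$. Inserting (\ref{N}) reproduces (\ref{edgeworth}) for bounded $y$, with the values (\ref{pure}).

\item Let $\rho_0,\rho_1$ be qubit states with larger eigenvalues $r,\sigma\in(1/2,1)$ and with Bloch vectors at an angle $\vartheta\in(0,\pi)$. Put $\omega_0=\log\frac r{1-r}$ and $\omega_1=\log\frac\sigma{1-\sigma}$. There is one oscillator, with Boltzmann factor $e^{-\omega_0}$, and
\[
V_0=r(1-r)(\omega_0-\omega_1\cos\vartheta)^2,\qquad V=V_0+\tfrac14\omega_1^2\sin^2\vartheta .
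\]
The pair is nonlattice exactly when $\omega_0/\omega_1$ is irrational. The remainder in (\ref{known}) therefore converges for almost every pair of qubit states.
\end{itemize}

\noindent{\bf Discrimination of a pure and a noisy qubit state}: Let $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$ and take
\[
\rho_0=|0\rangle\langle0|,\qquad\rho_1=\tfrac23|+\rangle\langle+|+\tfrac13|-\rangle\langle-| .
\]
Here $\xi$ equals $\log(3/2)$ or $\log3$ with equal probabilities. So $h=\log2$, $D=\log(3/\sqrt2)$, $V=(\log2)^2/4$ and $\mu_3=0$. At $\eps=1/2$, the estimate (\ref{known}) places $\beta_M$ between two constant multiples of $M^{-1/2}(\sqrt2/3)^M$. Equations (\ref{final}) and (\ref{pure}) give
\[
\beta_M(1/2)=\frac{4\,e^{-\delta_M}\,[1+o(1)]}{e\sqrt{2\pi M}\,\log2}\Big(\frac{\sqrt2}{3}\Big)^M\simeq\frac{0.847}{\sqrt M}\Big(\frac{\sqrt2}{3}\Big)^M,
\]
with $|\delta_M|<10^{-11}$.

\section{Summary}
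\label{sec:summary}

We have obtained the exact prefactor of the optimal type II error at fixed type I error, for all noncommuting finite dimensional states with finite relative entropy. Degenerate spectra, singular null hypotheses and lattice pairs are included. The expansion agrees with the classical one through the logarithmic term and departs from it in the constant term. The departure is $\Theta'(\eps)$, computed from a truncated thermal state, together with an explicit oscillation for lattice pairs. The same analysis gives an Edgeworth expansion of the Helstrom error that is uniform in the priors. For mixed $\rho_0$ we have no elementary expression for $\Theta$ beyond (\ref{Theta}), and the proof gives no rate for the $o(1)$ term.

\end{document}
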